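\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Stir}[2]{\genfrac{ \{ }{ \} }{0pt}{}{#1}{#2}}
\newcommand{\bv}{\bar{v}}
\newcommand{\bw}{\bar{w}}

\title{Runs in labelled trees and mappings via two bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lackner and Panholzer determined the joint generating functions of ascending and descending runs in rooted labelled trees and in mappings by solving two partial differential equations. We give a short combinatorial proof of their theorem. One bijection on forests yields the functional equation for trees, and a second, classical one carries the result over to mappings; no differential equation has to be solved. We also recover their enumeration formul{\ae} in terms of Stirling numbers, and obtain both of their bivariate central limit theorems from a single Gaussian integral.
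\end{abstract}

\maketitle

\section{Introduction}

Let $[n]=\{1,\dots,n\}$. A function $f:[n]\to[n]$, or $n$-mapping, can be drawn as a digraph with an edge from $x$ to $f(x)$ for every $x$. Rooted labelled trees become digraphs of almost the same kind when their edges are directed towards the root. In both structures one may ask how the labels rise and fall along the edges. E\u{g}ecio\u{g}lu and Remmel~\cite{ER} treated ascending edges bijectively, and Gessel~\cite{Ges} counted forests by their leaves and their nodes having a smaller child.

Lackner and Panholzer~\cite{LP} studied ascending and descending runs, i.e., maximal directed paths with monotone labels. Their central result, Theorem~\ref{thm:GF} below, gives the joint generating functions of the two kinds of runs in trees and in mappings. Their proof removes the smallest node, which leads to a quasilinear partial differential equation for trees and a linear one for connected mappings. The first is solved by the method of characteristics, the second by a change of variables and computations for which they recommend computer algebra. Limit laws then follow from singularity perturbation analysis and a bivariate quasi-power theorem. We know of no other proof of the joint results.

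In this work we prove Theorem~\ref{thm:GF} by reading its formul{\ae} combinatorially. The logarithm in the equation for trees splits into parts, each of which counts trees with a modified weight at the root (Lemma~\ref{lem:forest}). The equation itself then becomes the identity $ab=a+b-1+(1-a)(1-b)$, applied at the root. The formula for mappings follows by cutting the path from the largest node to the root into cycles (Lemma~\ref{lem:cycles}). We also give complete proofs of the other three main theorems of~\cite{LP}. Apart from textbook facts on generating functions and characteristic functions, nothing is assumed.

Several ingredients have predecessors. The bijection in Lemma~\ref{lem:forest} trades children for siblings, in the spirit of the usual correspondence between forests and binary trees~\cite[Section~2.3.2]{Knu}; we have not seen it elsewhere. The bijection in Lemma~\ref{lem:cycles} is known: it is Joyal's construction~\cite{Joy} combined with Foata's fundamental transformation~\cite{FoS}. Versions of it occur in~\cite{ER} and in~\cite[Section~4.2]{LP}, where it is shown to preserve ascending runs. Our observation is that, started at the largest node, it also preserves descending runs except at fixed points, and that Lemma~\ref{lem:forest} accounts for this exception. The resulting identity appears in~\cite[Section~3.2]{LP}, but as a consequence of the two solved equations. Finally, the equation for trees has the same form as Gessel's equation in~\cite{Ges}, as noted in~\cite{LP}, and as a special case of his equation for labelled binary trees, see~\cite{GGT}. These concern other statistics and are not used here.

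Section~\ref{sec:results} fixes the notation and states the results. The proof of Theorem~\ref{thm:GF} is Section~\ref{sec:GF}. Section~\ref{sec:asc} deals with ascending runs alone, and Section~\ref{sec:joint} with the joint limit law.

\section{Preliminaries and main results}\label{sec:results}

\subsection{Preliminaries}

Trees are rooted, unordered and labelled, forests are sets of trees, and nodes are identified with their labels. If there is an edge $y\to x$, then $y$ is an \emph{in-neighbour} of $x$. Following~\cite{LP}, we call a node \emph{black} if it has no smaller in-neighbour and \emph{grey} if it has no larger one. A node may have both colours or neither, and a loop has no effect on colours. Since at most one edge leaves each node, every black node starts exactly one ascending run, and no other node starts one. Likewise the grey nodes count the descending runs.

Give each black node a factor $v$ and each grey node a factor $w$, and let the \emph{weight} of a tree, forest or mapping be the product of all these factors. Put
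\[
  F=\sum_{n\ge1}\frac{z^n}{n!}\sum_{\text{trees $T$ on }[n]}\operatorname{weight}(T),
  \qquad
  G=\sum_{n\ge0}\frac{z^n}{n!}\sum_{f:[n]\to[n]}\operatorname{weight}(f).
\]
Weights depend only on the relative order of the labels and are multiplicative over components, so the product rule and the exponential formula apply~\cite[Chapters~II and~III]{FS}. For example, $e^F$ counts forests. We abbreviate $\bv=1-v$ and $\bw=1-w$, and write $n^{\underline m}$ for falling factorials and $\Stir{n}{m}$ for Stirling numbers of the second kind.

The numbers of ascending and descending runs form a vector $\bm X_n=(X_n^{[a]},X_n^{[d]})$ for a uniformly random one of the $n^{n-1}$ trees on $[n]$, and a vector $\bm Y_n=(Y_n^{[a]},Y_n^{[d]})$ for a uniformly random $n$-mapping.

\subsection{Results}

The following four theorems are due to Lackner and Panholzer and carry the same numbers as in~\cite{LP}.

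\subsubsection{Ascending runs}

\begin{theorem}\label{thm:exact}
For $n,m\ge1$, exactly $(n-1)^{\underline{m-1}}\Stir{n}{m}$ trees on $[n]$ and exactly $n^{\underline m}\Stir{n}{m}$ $n$-mappings have $m$ ascending runs.
\end{theorem}

\begin{theorem}\label{thm:single}
The variables $X_n^{[a]}$ and $Y_n^{[a]}$ have the same distribution. Its mean is $n(1-(1-n^{-1})^n)=(1-e^{-1})n+\mathcal O(1)$ and its variance is $(e^{-1}-2e^{-2})n+\mathcal O(1)$. After standardization it converges weakly to $\mathcal N(0,1)$.
\end{theorem}

\subsubsection{Ascending and descending runs together}

\begin{theorem}\label{thm:GF}
The series $F$ is the unique power series in $z$ without constant term such that
\begin{equation}\label{eq:F}
  z=\Psi(F),\qquad\text{where}\quad
  \Psi(x)=\frac{1}{e^x-\bv\bw}\,\ln\frac{(e^x-\bv)(e^x-\bw)}{vwe^x}.
\end{equation}
Moreover,
\begin{equation}\label{eq:G}
  G=\frac{e^F(e^F-\bv\bw)^2}
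  {(e^F-\bv\bw)(e^{2F}-\bv\bw)-e^F(e^F-\bv)(e^F-\bw)\ln\frac{(e^F-\bv)(e^F-\bw)}{vwe^F}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:joint}
Both $n^{-1/2}\big(\bm X_n-(1-e^{-1})(n,n)\big)$ and $n^{-1/2}\big(\bm Y_n-(1-e^{-1})(n,n)\big)$ converge in distribution to $\mathcal N(\bm 0,\bm\Sigma)$, where
\[
  \bm\Sigma=\begin{pmatrix}e^{-1}-2e^{-2}&e^{-1}-3e^{-2}\\ e^{-1}-3e^{-2}&e^{-1}-2e^{-2}\end{pmatrix}.
\]
\end{theorem}

\section{Generating functions via bijections}\label{sec:GF}

\subsection{Runs in labelled trees}

Let $A$ be defined like $F$, except that the root never receives the factor $v$. Let $D$ be defined like $F$, except that the root never receives the factor $w$.

\begin{lemma}\label{lem:forest}
We have $e^F-\bw=we^{D}$ and $e^F-\bv=ve^{A}$.
\end{lemma}

\begin{proof}
Reversing the order of the labels exchanges the two colours, so it suffices to prove the first identity. We write it as $e^F-1=w(e^D-1)$, a statement about nonempty forests.

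Given such a forest, let $r_1$ be its least root and $S_1$ the set of its other roots. As long as $r_i$ has larger in-neighbours, let $r_{i+1}$ be the least of them and $S_{i+1}$ the set of the others. This produces nodes $r_1<\dots<r_k$, of which only $r_k$ is grey, and all nodes of $S_i$ are larger than $r_i$. Now, for every $i$, make $r_i$ a root and attach the nodes of $S_i$ to $r_i$, detaching them from their old positions. The new forest has the roots $r_1,\dots,r_k$, and $S_i$ is the set of larger in-neighbours of $r_i$.

This is a bijection on nonempty forests. Indeed, take any nonempty forest, call its roots $r_1<\dots<r_k$, and let $S_i$ be the set of larger in-neighbours of $r_i$. Its unique preimage is obtained by making the nodes of $S_1$ roots and attaching the nodes of $\{r_{i+1}\}\cup S_{i+1}$ to $r_i$, for $i<k$.

Every edge deleted or added leads into some $r_i$ from a larger node. Hence the two forests have the same black nodes, and the same grey nodes outside $\{r_1,\dots,r_k\}$. The old forest has exactly one grey node in this set. So its weight is $w$ times the weight with which $e^D$ counts the new forest.
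\end{proof}

\begin{example}
Take the forest with roots $2,5$ and edges $1\to2$, $4\to2$, $6\to2$, $7\to4$, $3\to7$, of weight $v^5w^5$. Here $(r_1,r_2,r_3)=(2,4,7)$ and $(S_1,S_2,S_3)=(\{5\},\{6\},\emptyset)$. Its image has roots $2,4,7$ and edges $1\to2$, $5\to2$, $6\to4$, $3\to7$, and is counted by $e^D$ with weight $v^5w^4$.
\end{example}

\begin{proof}[Proof of \eqref{eq:F}]
The root of a tree has weight $ab$, where $a\in\{1,v\}$ and $b\in\{1,w\}$ record its colours. Multiply the identity
\[
  ab=a+b-1+(1-a)(1-b)
\]
by the weight of the other nodes and sum over all trees. The terms $ab$, $a$, $b$ and $1$ give $F$, $D$, $A$ and $ze^F$, respectively. The last term vanishes unless the root is both black and grey, i.e., unless it is the only node. Thus $F=D+A-ze^F+z\bv\bw$, and Lemma~\ref{lem:forest} gives
\begin{equation}\label{eq:log}
  z(e^F-\bv\bw)=A+D-F=\ln\frac{(e^F-\bv)(e^F-\bw)}{vwe^F}.
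\end{equation}
The solution is unique because $\Psi(x)=x/(vw)+\mathcal O(x^2)$ has a compositional inverse.
\end{proof}

\subsection{Runs in mappings}

\begin{lemma}\label{lem:cycles}
We have $e^FF_z=(e^F-\bv)(e^F-\bw)\,G$, where $F_z=\partial F/\partial z$.
\end{lemma}

\begin{proof}
Let $G^*$ be defined like $G$, except that fixed points never receive the factor $w$. A component containing a fixed point is a tree with a loop at its root. Such components therefore contribute the factor $e^F$ to $G$ and $e^D$ to $G^*$, and the other components contribute equally to both. So $G^*=e^{D-F}G$, and by Lemma~\ref{lem:forest} it remains to show that
\[
  F_z=w(e^F-\bv)\,G^*.
\]

The coefficient of $z^n/n!$ in $F_z$ counts trees on $[n+1]$. The node $n+1$ is grey, and it is black exactly when the forest attached to it is empty. This node and its forest thus account for the factor $w(e^F-1+v)$. Remove them, and let $x_1,\dots,x_r$ be the rest of the path from $n+1$ to the root, where $r\ge0$. Cut the word $x_1\cdots x_r$ after each of its right-to-left maxima. Every block ends with its largest letter, and these letters decrease from block to block. Close each block into a cycle by directing its last node to its first, and keep the edges leaving all other nodes. We obtain a mapping on the remaining nodes. Each mapping arises exactly once: to recover the path, write every cycle with its largest node last, and concatenate the cycles in decreasing order of these nodes.

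Only the first node of a block sees a change of in-neighbours. It loses a larger one, namely $n+1$ or the end of the preceding block. It gains the end of its own block, which is again larger, unless the block is a singleton and becomes a fixed point. So it stays black or non-black, and it receives the factor $w$ neither in the tree nor in $G^*$. Since all fixed points come from singleton blocks, every remaining node keeps its weight.
\end{proof}

\begin{proof}[Proof of \eqref{eq:G}]
Differentiating \eqref{eq:log} gives
\[
  e^F-\bv\bw=F_z\left(\frac{e^{2F}-\bv\bw}{(e^F-\bv)(e^F-\bw)}-ze^F\right).
\]
By Lemma~\ref{lem:cycles} this is equivalent to
\begin{equation}\label{eq:Gz}
  G=\frac{e^F(e^F-\bv\bw)}{e^{2F}-\bv\bw-ze^F(e^F-\bv)(e^F-\bw)}.
\end{equation}
Substituting $z=\Psi(F)$ yields \eqref{eq:G} and completes the proof of Theorem~\ref{thm:GF}.
\end{proof}

\section{Ascending runs}\label{sec:asc}

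\subsection{Exact enumeration}

For mappings there is a direct count. It pairs each node with its largest smaller in-neighbour, as the bijection with set partitions in~\cite[Section~4.2]{LP} does.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Call $y$ \emph{linked} if it is the largest of the smaller in-neighbours of $f(y)$. Black nodes have no linked in-neighbour and all other nodes have exactly one. Hence there are as many ascending runs as unlinked nodes.

Choose $f(n),f(n-1),\dots,f(1)$ in this order, and suppose that $j$ of the nodes $y+1,\dots,n$ are unlinked. The other $n-y-j$ have distinct images, all larger than $y$, and $y$ becomes linked exactly when $f(y)$ is larger than $y$ and avoids these images. So $j$ choices of $f(y)$ leave the number of unlinked nodes unchanged, and $n-j$ choices raise it by one. The number of distinct values chosen so far obeys the same rule. Therefore as many mappings have $m$ ascending runs as have an image of size $m$, namely $n^{\underline m}\Stir{n}{m}$.

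For $w=1$, equation \eqref{eq:Gz} reads $G=1+z(e^F-\bv)G$, which is $1+zF_z$ by Lemma~\ref{lem:cycles}. So the number of trees is the number of mappings divided by $n$.
\end{proof}

\subsection{Distribution}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By the preceding proof, $X_n^{[a]}$ and $Y_n^{[a]}$ are both distributed as the size of the image of a random $n$-mapping. The image misses a given point with probability $(1-1/n)^n$, and two given points with probability $(1-2/n)^n$. This gives the stated mean, and the variance
\[
  n\big(1-\tfrac1n\big)^n+n(n-1)\big(1-\tfrac2n\big)^n-n^2\big(1-\tfrac1n\big)^{2n}
  =(e^{-1}-2e^{-2})n+\mathcal O(1).
\]
The limit law is now the first coordinate of Theorem~\ref{thm:joint}, which we prove next.
\end{proof}

\section{The joint limit law}\label{sec:joint}

We treat trees and mappings at once, by the standard saddle-point estimate for large powers (cf.~\cite[Section~VIII.8]{FS}), which we carry out in full. We use Lagrange inversion in residue form: if $\Psi(0)=0\ne\Psi'(0)$, $z=\Psi(F)$ and $h$ is a power series, then
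\begin{equation}\label{eq:lagrange}
  [z^n]\,h(F)F_z=[x^{-1}]\,h(x)\Psi(x)^{-n-1}.
\end{equation}
This is the substitution $z=\Psi(x)$ in Cauchy's coefficient formula.

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Put $v=e^s$ and $w=e^t$ with small complex $s,t$, and let $p=p(x)=1-e^{-x}$. The logarithm in \eqref{eq:F} equals $x+\lambda(s)+\lambda(t)$, where
\[
  \lambda(s)=\ln\big(1+p(e^{-s}-1)\big)=-ps+\tfrac12p(1-p)s^2+\cdots.
\]
Hence $\Psi(x)=xe^{-x-E}$ with $E=\ln(1-\bv\bw e^{-x})-\ln\big(1+(\lambda(s)+\lambda(t))/x\big)$. Since $\lambda$ vanishes at $x=0$, the function $E$ is analytic for $|x|<2$ and small $s,t$. Uniformly for $|x|\le1$,
\begin{equation}\label{eq:E}
  E=\frac px(s+t)-\frac{p(1-p)}{2x}(s^2+t^2)+\frac{p^2}{2x^2}(s+t)^2-e^{-x}st+\mathcal O(|s|^3+|t|^3).
\end{equation}

Lemma~\ref{lem:cycles} says that $G=g(F)F_z$, where $g(x)=e^x/((e^x-\bv)(e^x-\bw))$ is analytic on $|x|\le1$. Apply \eqref{eq:lagrange} to $n[z^n]F=[z^{n-1}]F_z$ and to $[z^n]G$, and compute the residues on the circle $x=e^{i\theta}$, inside which $\Psi$ vanishes only at $0$. The probability generating functions of $\bm X_n$ and $\bm Y_n$ then both take the form
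\begin{equation}\label{eq:pgf}
  \frac{n!\,e^n}{2\pi n^n}\int_{-\pi}^{\pi}B\,e^{n(x-1-i\theta+E)}\,d\theta,
\end{equation}
with $B=x$ for trees and $B=xg(x)/\Psi(x)$ for mappings. In either case $B$ is bounded, and $B\to1$ as $(\theta,s,t)\to(0,0,0)$.

Write $q=e^{-1}$, fix real $\alpha,\beta$, and set $(\theta,s,t)=(y,i\alpha,i\beta)/\sqrt n$. Multiplying \eqref{eq:pgf} by $e^{-n(1-q)(s+t)}$ gives the characteristic function at $(\alpha,\beta)$ of the normalized vector in the theorem. The exponent under the integral becomes
\[
  Q_n(y)=n\big(x-1-i\theta+E-(1-q)(s+t)\big).
\]
We have $p/x=1-q+(2q-1)i\theta+\mathcal O(\theta^2)$. So for fixed $y$, by \eqref{eq:E},
\begin{align*}
  \lim_{n\to\infty}Q_n(y)
  &=-\frac{y^2}2-(2q-1)y(\alpha+\beta)+\frac{q(1-q)}2(\alpha^2+\beta^2)-\frac{(1-q)^2}2(\alpha+\beta)^2+q\alpha\beta\\
  &=-\frac12\big(y+(2q-1)(\alpha+\beta)\big)^2-\frac{q-2q^2}2(\alpha^2+\beta^2)-(q-3q^2)\alpha\beta.
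\end{align*}
On the whole range $|y|\le\pi\sqrt n$, the same expansions and the inequality $\cos\theta-1\le-2\theta^2/\pi^2$ give
\[
  \operatorname{Re}Q_n(y)\le-2y^2/\pi^2+C|y|+C,
\]
with $C$ independent of $y$ and of all large $n$. Thus dominated convergence applies. By Stirling's formula the factor in front of the integral over $y$ tends to $1/\sqrt{2\pi}$, which cancels the Gaussian integral of the completed square. Both characteristic functions therefore converge to $\exp\big(-\frac12(\alpha,\beta)\bm\Sigma(\alpha,\beta)^{\mathsf T}\big)$, and L\'evy's continuity theorem finishes the proof.
\end{proof}

\end{document}
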